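\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\restr}[1]{\lower3pt\hbox{$|_{#1}$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Absolute continuity of the reference measure\\ in $\RCD$ charts via convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gigli and Pasqualetto, among others, proved that the Mondino--Naber charts of a finite dimensional $\RCD$ space send the reference measure to a measure which is absolutely continuous with respect to the Lebesgue one.

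We give a short proof which does not use the De Philippis--Rindler theorem, nor any substitute for it. It consists of an elementary construction of convex functions on $\R^n$ and one integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the rectifiability of $\RCD^*(K,N)$ spaces as metric measure spaces. Mondino and Naber \cite{MN} showed that almost all of such a space $(X,\sfd,\mm)$ is covered by countably many Borel sets $U$, on each of which a map
\[
\varphi=\big(\sfd(x_1,\cdot),\ldots,\sfd(x_n,\cdot)\big):X\to\R^n,\qquad n\le N,
\]
is $(1+\eps)$-biLipschitz. Gigli and Pasqualetto \cite[Theorem 3.5]{GP} completed the picture with the following result:
\begin{quote}
If $\eps<\frac1N$, then every Mondino--Naber chart $(U,\varphi)$ satisfies
\begin{equation}\label{eq:goal}
\varphi_*(\mm\restr U)\ll\Leb^n.
\end{equation}
\end{quote}
Our purpose is to prove it in an elementary way. The precise statement is Theorem \ref{thm:main}.

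For Ricci limit spaces the corresponding fact is due to Cheeger and Colding \cite{CC}. In the $\RCD$ setting it was obtained independently in \cite{GP}, by Kell and Mondino \cite{KM}, and by De Philippis, Marchese and Rindler \cite{DPMR}. The argument of \cite{GP} was later streamlined by Bru\`e, Pasqualetto and Semola \cite{BPS}, who work with harmonic charts, and by Gennaioli and Gigli \cite{GG}. All these proofs rest on the theorem of De Philippis and Rindler \cite{DPR} on the singular part of measures solving a linear PDE. A simpler proof of that theorem for constant-rank operators has recently been given by Arroyo-Rabasa and Aussedat \cite{AA}; it uses weak-$L^1$ estimates for singular integrals to build suitable $\mathcal A$-quasiconvex integrands.

\bigskip

We shall need no result of this kind, and no currents, differentials of maps between normed modules, blow-ups or Fourier analysis. The reason is that the Gram matrix $G$ of the gradients of the coordinates is symmetric and non-negative on the whole of $X$, also away from $U$, and so it can be tested against Hessians of convex functions. Given a compact set $E\subset U$ with $\Leb^n(\varphi(E))=0$, we argue as follows:
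\begin{itemize}
\item[i)] There are smooth convex functions $u$ on $\R^n$ with $\Delta u\geq1$ on $\varphi(E)$ and with $\sup|\nabla u|$ as small as we wish.
\item[ii)] The function $\tr\big(G\,(D^2u)\circ\varphi\big)$ is non-negative on $X$, and on $E$ it is bounded below by a positive constant independent of $u$.
\item[iii)] The coordinates have measure valued Laplacian, so the integral of this function against a cut-off is at most a constant times $\sup|\nabla u|$. Hence $\mm(E)=0$.
\end{itemize}
Point (i) is proved from scratch in Section \ref{se:tools}, and points (ii) and (iii) in Section \ref{se:main}. About $X$ we use only basic first order calculus and, as in \cite{GP}, the Laplacian comparison theorem of \cite{Gigli}.

\bigskip

The Euclidean ideas involved have well known ancestors. Pairing a non-negative symmetric matrix field with the Hessian of an optimal transport potential is the method of Serre's compensated integrability \cite{Serre}, which is in turn modelled on Gromov's proof of the isoperimetric inequality \cite{Gromov}. A closely related absolute continuity theorem, for measures solving degenerate elliptic inequalities in double divergence form, is due to Bogachev, Krylov and R\"ockner \cite{BKR}. The minimization in Lemma \ref{le:corners} is the classical dual problem of semi-discrete optimal transport, see \cite{AHA}, with roots in the work of Minkowski and Alexandrov. None of these results is invoked in the proof. What we add is the observation that \eqref{eq:goal} belongs to this circle of ideas, which we have not found in the literature, and a version of the argument that needs no theory of the Monge--Amp\`ere equation. Since the symmetry of $G$ is essential, we do not recover the results of \cite{DPMR} on general Lipschitz differentiability spaces.

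\section{Technical tools}\label{se:tools}

\subsection{Convex functions with prescribed corners}

For a convex function $v:\R^n\to\R$, the subdifferential $\partial v(z)$ is the set of those $p\in\R^n$ such that $v(y)\geq v(z)+p\cdot(y-z)$ for all $y$. We write $\omega_n$ for the volume of the unit ball. The first step is to produce corners of unit size at $M$ given points, using only slopes of order $M^{1/n}$.

\begin{lemma}\label{le:corners}
Let $z_1,\ldots,z_M\in\R^n$. Then there is a convex function $v:\R^n\to\R$, with Lipschitz constant at most $(M/\omega_n)^{1/n}$, such that each set $\partial v(z_j)$ contains two points at distance at least $1$.
\end{lemma}

\begin{proof}
Let $B\subset\R^n$ be the closed ball of volume $M$ centred at the origin. For $a\in\R^M$ put
\[
w_a(p):=\max_j\,(p\cdot z_j-a_j),\qquad\qquad \Phi(a):=\int_Bw_a\,\d\Leb^n+\sum_ja_j.
\]
The function $\Phi$ is continuous, and it is unchanged if the same constant is added to all the $a_j$, because $\Leb^n(B)=M$. If $\min_ja_j=0$, then $w_a$ lies above a linear function, whose integral over $B$ is zero, and so $\Phi(a)\geq\sum_j|a_j|$. Therefore $\Phi$ has a minimizer $a$, which we fix.

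Decreasing $a_j$ by $t>0$ raises $w_a$ by at most $t$, and inside $B$ does so only on the compact set
\[
V_j^t:=\{p\in B\ :\ p\cdot z_j-a_j\geq w_a(p)-t\}.
\]
By minimality $t\Leb^n(V_j^t)-t\geq0$. Letting $t\downarrow0$ we get $\Leb^n(V_j^0)\geq1$. A set of diameter $D$ fits in a cube of side $D$, so $V_j^0$ contains two points at distance at least $1$.

Now define $v(y):=\max_{p\in B}\,(p\cdot y-w_a(p))$. This function is convex and its Lipschitz constant is at most the radius of $B$. The definition of $w_a$ gives $v(z_j)\leq a_j$, hence for $p\in V_j^0$ and $y\in\R^n$ we have
\[
v(y)\geq p\cdot y-w_a(p)=a_j+p\cdot(y-z_j)\geq v(z_j)+p\cdot(y-z_j).
\]
Thus $V_j^0\subset\partial v(z_j)$.
\end{proof}

\subsection{Convex functions with large Laplacian on a small set}

Smoothing the corners gives the test functions that we need.

\begin{proposition}\label{prop:convex}
There is a constant $c_n$, depending only on $n$, with the following property. For every compact set $C\subset\R^n$ and every $\delta>\Leb^n(C)$ there is a convex function $u\in C^\infty(\R^n)$ such that
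\[
\Delta u\geq1\quad\text{on }C,\qquad\qquad|\nabla u|\leq c_n\delta^{1/n}\quad\text{on }\R^n.
\]
\end{proposition}

\begin{proof}
We may assume $C\neq\emptyset$. Since $C$ is compact, for small $h$ the closed cubes of a grid of mesh $h$ which meet $C$ have total volume at most $\delta$. If $u$ solves the problem for $C/h$ and $\delta/h^n$, then $h^2u(\cdot/h)$ solves it for $C$ and $\delta$. So we may assume that $C$ is covered by $M\leq\delta$ unit cubes. Let $z_1,\ldots,z_M$ be their centres and let $v$ be given by Lemma \ref{le:corners}. By convexity, $\Delta v$ is a non-negative measure.

Fix $j$ and pick $p,q\in\partial v(z_j)$ with $|p-q|\geq1$. By the monotonicity of the subdifferential, for a.e.\ $y$ we have
\[
2\nabla v(z_j+y)\cdot y\geq2\max\{p\cdot y,\,q\cdot y\}=(p+q)\cdot y+|(p-q)\cdot y|.
\]
Testing $\Delta v$ with the Lipschitz function $(1-|\cdot-z_j|^2)^+$ we obtain
\[
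\Delta v\big(B_1(z_j)\big)\geq\int_{B_1(0)}2\nabla v(z_j+y)\cdot y\,\d y\geq\int_{B_1(0)}|y_1|\,\d y=:\kappa_n>0.
\]

Choose, depending only on $n$, a non-negative $\rho\in C^\infty_c(\R^n)$ with $\rho\geq1/\kappa_n$ on $B_{1+\sqrt n}(0)$. The function $u:=\rho*v$ is smooth and convex, and $|\nabla u|\leq\|\rho\|_{L^1}(\delta/\omega_n)^{1/n}$. Every $y\in C$ is within distance $\sqrt n$ of some $z_j$, whence
\[
\Delta u(y)=(\rho*\Delta v)(y)\geq\kappa_n^{-1}\Delta v\big(B_1(z_j)\big)\geq1.\qedhere
\]
\end{proof}

\section{Statement and proof of the main result}\label{se:main}

We first recall the setting and the standard facts about it. Throughout, $(X,\sfd,\mm)$ is an $\RCD^*(K,N)$ space with $N<\infty$, with $\mm$ of full support and $X$ not a single point. We write $\sfd_x:=\sfd(x,\cdot)$. The space $X$ is proper and geodesic, and $\mm$ is a Radon measure without atoms.

For locally Lipschitz functions $f,g$ the product $\langle\nabla f,\nabla g\rangle\in L^\infty_{\rm loc}(\mm)$ is symmetric and bilinear, and it obeys the Leibniz rule. Moreover $\langle\nabla f,\nabla f\rangle=|\nabla f|^2$, where $|\nabla f|$ is the minimal weak upper gradient, which is bounded by the local Lipschitz constant; see \cite{Gigli}. For $F\in C^\infty(\R^n)$ and $\varphi=(\varphi_1,\ldots,\varphi_n)$ Lipschitz we have the chain rule
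\begin{equation}\label{eq:chain}
\langle\nabla(F\circ\varphi),\nabla g\rangle=\sum_{l=1}^n(\partial_lF)\circ\varphi\,\langle\nabla\varphi_l,\nabla g\rangle\qquad\mm\text{-a.e.}
\end{equation}
(For polynomials this is the Leibniz rule, and polynomials are dense in $C^1$ of any cube.)

Since $X$ is locally doubling and supports a local Poincar\'e inequality \cite{BS,Rajala}, Cheeger's theorem \cite[Theorem 6.1]{Cheeger} says that $|\nabla f|$ equals the local Lipschitz constant $\mm$-a.e. As $X$ is geodesic, this gives
\begin{equation}\label{eq:unit}
|\nabla\sfd_x|=1\qquad\mm\text{-a.e., for every }x\in X.
\end{equation}

We use the Laplacian comparison theorem of \cite{Gigli} (see also \cite{CM}) only in the following qualitative form.

\begin{theorem}\label{thm:lap}
For every $x\in X$ there is a signed Radon measure $\mu_x$ on $X\setminus\{x\}$ such that
\[
\int\langle\nabla f,\nabla\sfd_x\rangle\,\d\mm=-\int f\,\d\mu_x
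\]
for every Lipschitz function $f$ with compact support contained in $X\setminus\{x\}$.
\end{theorem}

Finally, we recall what the charts are. Given $\eps>0$, by a \emph{Mondino--Naber $\eps$-chart} we mean a Borel set $U\subset X$ together with a map $\varphi=(\sfd_{x_1},\ldots,\sfd_{x_n})$, where $1\leq n\leq N$, such that $\varphi\restr U$ is $(1+\eps)$-biLipschitz onto its image and
\begin{equation}\label{eq:orth}
|\langle\nabla\sfd_{x_k},\nabla\sfd_{x_l}\rangle|\leq\eps\qquad\mm\text{-a.e.\ on }U,\text{ for all }k\neq l.
\end{equation}
These are the properties of the charts of \cite{MN} as listed in \cite[Theorem 3.2]{GP}. The last sentence of the next theorem is therefore the main result of \cite{GP}.

\begin{theorem}\label{thm:main}
Let $x_1,\ldots,x_n\in X$ and $\varphi:=(\sfd_{x_1},\ldots,\sfd_{x_n}):X\to\R^n$. Let $U\subset X$ be a Borel set on which the matrix $G:=\big(\langle\nabla\sfd_{x_k},\nabla\sfd_{x_l}\rangle\big)_{k,l}$ is $\mm$-a.e.\ invertible. Then
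\[
\varphi_*(\mm\restr U)\ll\Leb^n.
\]
In particular, this holds for every Mondino--Naber $\eps$-chart $(U,\varphi)$ with $\eps<\frac1N$.
\end{theorem}

\begin{proof}
\noindent{\bf Set up.} The matrix $G$ is symmetric, and it is non-negative $\mm$-a.e.\ on $X$ because $G\xi\cdot\xi=|\nabla(\xi\cdot\varphi)|^2$ for $\xi\in\R^n$. For an $\eps$-chart, \eqref{eq:unit} and \eqref{eq:orth} give $G\geq(1-(n-1)\eps)\Id$ $\mm$-a.e.\ on $U$, and $(n-1)\eps<1$ if $\eps<\frac1N$. So the second claim follows from the first.

Let $Z\subset\R^n$ be a Lebesgue negligible Borel set. We must show that $\mm(U\cap\varphi^{-1}(Z))=0$. By inner regularity and the absence of atoms, it is enough to prove that $\mm(E)=0$ for every compact set
\[
E\subset\big(U\cap\varphi^{-1}(Z)\big)\setminus\{x_1,\ldots,x_n\}
\]
on which $G\geq\lambda\,\Id$ $\mm$-a.e.\ for some constant $\lambda>0$. Fix such $E$ and $\lambda$, and a Lipschitz function $\psi:X\to[0,1]$, equal to $1$ on $E$, with compact support not containing any $x_k$.

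For $\delta>\Leb^n(\varphi(E))$, let $u$ be given by Proposition \ref{prop:convex} with $C:=\varphi(E)$. The functions $f_k:=(\partial_ku)\circ\varphi$ are locally Lipschitz and satisfy $|f_k|\leq c_n\delta^{1/n}$.

\medskip

\noindent{\bf Step 1: Positivity.} By \eqref{eq:chain},
\[
\sum_{k=1}^n\langle\nabla f_k,\nabla\sfd_{x_k}\rangle=\tr\big(G\,(D^2u)\circ\varphi\big)\qquad\mm\text{-a.e.}
\]
The product of two non-negative symmetric matrices has non-negative trace. Hence the right hand side is non-negative $\mm$-a.e.\ on $X$, and $\mm$-a.e.\ on $E$ it is at least $\lambda(\Delta u)\circ\varphi\geq\lambda$. It follows that
\begin{equation}\label{eq:lower}
\lambda\,\mm(E)\leq\sum_{k=1}^n\int\psi\,\langle\nabla f_k,\nabla\sfd_{x_k}\rangle\,\d\mm.
\end{equation}

\noindent{\bf Step 2: Integration by parts.} The Leibniz rule and Theorem \ref{thm:lap}, applied to $\psi f_k$, give
\begin{equation}\label{eq:upper}
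\begin{split}
\int\psi\,\langle\nabla f_k,\nabla\sfd_{x_k}\rangle\,\d\mm&=-\int\psi f_k\,\d\mu_{x_k}-\int f_k\,\langle\nabla\psi,\nabla\sfd_{x_k}\rangle\,\d\mm\\
&\leq c_n\delta^{1/n}\Big(\int\psi\,\d|\mu_{x_k}|+\int|\nabla\psi|\,\d\mm\Big).
\end{split}
\end{equation}
The quantity in brackets is finite and does not depend on $\delta$. Call it $A_k$.

\medskip

\noindent{\bf Conclusion.} Combining \eqref{eq:lower} with \eqref{eq:upper} and letting $\delta\downarrow\Leb^n(\varphi(E))$, we find
\[
\lambda\,\mm(E)\leq c_n\,(A_1+\cdots+A_n)\,\Leb^n(\varphi(E))^{1/n}.
\]
The right hand side vanishes because $\varphi(E)\subset Z$.
\end{proof}

\begin{remark}
The biLipschitz property played no role above. Alternatively, for $\eps\leq\frac1{2N}$ one can dispense with \eqref{eq:orth}, which appears only implicitly in \cite{MN}. Indeed, if $\varphi\restr U$ is $(1+\eps)$-Lipschitz, then extending the functions $\xi\cdot\varphi\restr U$ to $X$ with the same Lipschitz constant and using the locality of the gradient we get $G\leq(1+\eps)^2\Id$ $\mm$-a.e.\ on $U$. Since $\tr G=n\leq N$, the least eigenvalue of $G$ there is at least $n-(n-1)(1+\eps)^2>0$.
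\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} A.~Arroyo-Rabasa and A.~Aussedat, \emph{Quantified rigidity of $\mathcal A$-free Young measure concentrations}, arXiv:2606.16762.

\bibitem{AHA} F.~Aurenhammer, F.~Hoffmann and B.~Aronov, \emph{Minkowski-type theorems and least-squares clustering}, Algorithmica 20 (1998), 61--76.

\bibitem{BS} K.~Bacher and K.-T.~Sturm, \emph{Localization and tensorization properties of the curvature-dimension condition for metric measure spaces}, J. Funct. Anal. 259 (2010), 28--56.

\bibitem{BKR} V.~I.~Bogachev, N.~V.~Krylov and M.~R\"ockner, \emph{On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions}, Comm. Partial Differential Equations 26 (2001), 2037--2080.

\bibitem{BPS} E.~Bru\`e, E.~Pasqualetto and D.~Semola, \emph{Rectifiability of $\RCD(K,N)$ spaces via $\delta$-splitting maps}, Ann. Fenn. Math. 46 (2021), 465--482.

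\bibitem{CM} F.~Cavalletti and A.~Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE 13 (2020), 2091--2147.

\bibitem{Cheeger} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{CC} J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. III}, J. Differential Geom. 54 (2000), 37--74.

\bibitem{DPMR} G.~De Philippis, A.~Marchese and F.~Rindler, \emph{On a conjecture of Cheeger}, in: Measure theory in non-smooth spaces, De Gruyter, 2017, 145--155.

\bibitem{DPR} G.~De Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{GG} L.~Gennaioli and N.~Gigli, \emph{A note about charts built by Eriksson-Bique and Soultanis on metric measure spaces}, arXiv:2210.07010.

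\bibitem{Gigli} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no.~1113.

\bibitem{GP} N.~Gigli and E.~Pasqualetto, \emph{Behaviour of the reference measure on $\RCD$ spaces under charts}, arXiv:1607.05188.

\bibitem{Gromov} M.~Gromov, \emph{Isoperimetric inequalities in Riemannian manifolds}, appendix to: V.~D.~Milman and G.~Schechtman, Asymptotic theory of finite dimensional normed spaces, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{KM} M.~Kell and A.~Mondino, \emph{On the volume measure of non-smooth spaces with Ricci curvature bounded below}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018), 593--610.

\bibitem{MN} A.~Mondino and A.~Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019), 1809--1854.

\bibitem{Rajala} T.~Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012), 477--494.

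\bibitem{Serre} D.~Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\end{thebibliography}

\end{document}
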